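\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bT}{\bar T}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}
\newcommand{\tk}{\tilde k}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jac}{{\rm Jac}}

\begin{document}

\title{Maximal Crossed Product Orders with Arbitrary Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=S^f*G$ be a crossed product of a finite group $G$ acting faithfully on a discrete valuation ring $S$. Ginosar determined when $T$ is a maximal order, provided that $S/S^G$ is residually separable. We remove this hypothesis. The main step is an explicit criterion for heredity. In odd residue characteristic it says that certain differentials, read off from $f$ on the center of the wild inertia group, are linearly independent. Characteristic $2$ requires a different criterion, which is also given. The inertia group of a hereditary crossed product need not be abelian, but its commutator subgroup is cyclic. A conductor defined over the perfect closure of the residue field counts the maximal ideals of every $T$, hereditary or not. The results extend to semilocal Dedekind domains and to cocycles with non-invertible values, again with no condition on the ramification.
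\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a discrete valuation ring (DVR) with maximal ideal $M_S=\pi S$, residue field $k$ of characteristic $p\geq0$, and quotient field $L$. Fix a finite group $G$ of automorphisms of $S$ and put $R:=S^G$. A normalized cocycle $f\in Z^2(G,S^*)$ defines the crossed product $T:=S^f*G=\oplus_{g\in G}SU_g$, in which
\begin{equation}
U_gs=g(s)U_g,\qquad U_gU_h=f(g,h)U_{gh}\qquad(s\in S,\ g,h\in G).
\end{equation}
This is an $R$-order in $L^f*G$. We write $\bT:=T/\pi T=k^{\bar f}*G$. The inertia group $G_I$ is the kernel of the action of $G$ on $k$, and $P$ denotes its unique Sylow $p$-subgroup ($P=1$ if $p=0$). Ideals are two-sided unless stated otherwise.

\begin{question}\label{Q}
For which $S$, $G$ and $f$ is $T$ a maximal order?
\end{question}

An order over a DVR is maximal exactly when it is hereditary and has only one maximal ideal \cite[Theorem 2.3]{AG}, so there are two things to decide. Williamson \cite{W63} settled the tame case $P=1$, where $T$ is always hereditary. Over a perfect residue field, heredity forces tameness \cite{H64}. Ginosar treated all \emph{residually separable} extensions, that is, those for which $k$ is separable over the residue field of $R$.

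\begin{theorem}\label{Gin}\cite[Theorems A and B]{G}
Assume that $S/R$ is residually separable and that $T$ is hereditary. Then $G_I$ is abelian, and $T$ lies in exactly $|H|$ maximal orders, where $H$ is the largest subgroup of $G_I$ for which $[\bar f]\in H^2(G,k^*)$ is inflated from $G/H$.
\end{theorem}

This rests on the fact that, under residual separability, $T$ is hereditary if and only if $\bT$ is semisimple \cite[Theorem A]{BGL}. The latter condition means that $k^{\bar f}P$ is a field \cite[Theorem 2]{AR}. Orders with $\bT$ semisimple were studied for arbitrary $S/R$ by Williamson \cite{W68}, by means of a subgroup of the center of $P$, and part of \cite{BGL} also dispenses with separability. We claim no novelty for such orders. In general, however, $T$ can be maximal while $\bT$ is not semisimple, and to our knowledge no description of these orders in terms of $f$ has been given.

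Here we answer Question \ref{Q} with no hypothesis on $S/R$. For $\sigma\in P$ with $\sigma^p=1$ put
$$a_\sigma:=U_\sigma^p=\prod_{i=1}^{p-1}f(\sigma^i,\sigma)\in S^*,$$
and let $\Omega:=\Omega_{S/\mathbb Z}\otimes_Sk$, where $\Omega_{S/\mathbb Z}$ is the module of K\"ahler differentials.

\begin{ThA}
{\rm(1)} Let $p$ be odd and let $\sigma_1,\dots,\sigma_r$ be a basis of the group $Z:=\{\sigma\in Z(P):\sigma^p=1\}$. Then $T$ is hereditary if and only if $da_{\sigma_1},\dots,da_{\sigma_r}$ are linearly independent in the $k$-space $\Omega$.

{\rm(2)} Let $p=2$. Then $T$ is hereditary if and only if every maximal elementary abelian subgroup $E$ of $P$ satisfies one of the following.
\begin{enumerate}
\item[(a)] The residues $\bar a_\sigma$, $\sigma\in E$, are linearly independent over the subfield $k^2$.
\item[(b)] They span a $k^2$-space of dimension $|E|/2$, and
\begin{equation}\label{two}
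\sum_{\rho\in E}a_\rho\Big(\sum_{\sigma\tau=\rho}s_\sigma\,\sigma(s_\tau)f(\sigma,\tau)\Big)^2\notin M_S^3
\end{equation}
for one (equivalently, every) family $(s_\sigma)_{\sigma\in E}$ of elements of $S$, not all in $M_S$, with $\sum s_\sigma^2a_\sigma\in M_S$.
\end{enumerate}
\end{ThA}

Thus for odd $p$, heredity is decided by one rank computation, which involves only the restriction of $f$ to $Z$ modulo $M_S^2$. The next result replaces the first assertion of Theorem \ref{Gin}.

\begin{ThB}
Let $T$ be hereditary. Then $[G_I,G_I]$ is a cyclic subgroup of $P$. If in addition $\bT$ is not semisimple, then $[G_I:P]$ divides $p-1$.
\end{ThB}

To count maximal orders we pass to the perfect closure $\tk$ of $k$. There $f$ determines a class $[\tf]\in H^2(G/P,\tk^*)$. Our \emph{conductor} $H_f$ is the largest subgroup of the cyclic group $G_I/P$ such that $[\tf]$ is inflated from $(G/P)/H_f$ (Definition \ref{cond}).

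\begin{ThC}
For every $f$, the order $T$ has exactly $|H_f|$ maximal ideals, and conjugation by $\pi$ permutes them transitively. If $T$ is hereditary, it lies in exactly $|H_f|$ maximal orders. Hence $T$ is maximal if and only if $H_f=1$ and, when $p>0$, the condition of Theorem A holds.
\end{ThC}

In particular, if $T$ is hereditary and $\bT$ is not semisimple, then the number of maximal orders containing $T$ divides $p-1$. For $p=2$ such a $T$ is always maximal.

Section \ref{ex} shows that these statements are sharp. Every divisor of $p-1$ occurs, every cyclic $p$-group occurs as $[G_I,G_I]$ for a maximal $T$, and for $p=2$ the center of $P$ does not detect heredity. Both conclusions of Theorem \ref{Gin} fail without residual separability.

In Section \ref{red} we let $S$ be a semilocal Dedekind domain and allow $f$ to take any non-zero values in $S$. For these \emph{weak} crossed products, heredity and maximality were characterized in the unramified and tame cases in \cite{Ha,Wi,K}. Theorem \ref{weak} covers arbitrary ramification.

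\section{Heredity without Semisimplicity}

For $H\leq G$ write $T_H:=S^f*H$ and $\bT_H:=T_H/\pi T_H$.

\subsection{}
The three lemmas of this subsection are standard in substance (compare \cite{H64,W68,BGL}). We prove them in the form needed later. For $\sigma\in G_I$ let $\theta(\sigma)\in k^*$ be the residue of $\sigma(\pi)/\pi$, that is, the scalar by which $\sigma$ acts on the line $M_S/M_S^2$. Then $\theta$ is a homomorphism and
\begin{equation}\label{equiv}
\theta(g\sigma g^{-1})=g(\theta(\sigma))\qquad(g\in G,\ \sigma\in G_I).
\end{equation}

\begin{lemma}\label{ram}
The kernel of $\theta$ is $P$. Hence $P\lhd G$, and $G_I/P$ is cyclic of order $e_0$ invertible in $k$. If $p$ is odd and $P\neq1$, then $p\in M_S^2$.
\end{lemma}
\begin{proof}
Let $\sigma\in\ker\theta$ have prime order $\ell$ and put $\Delta:=\sigma-1$. Then $\Delta M_S^i\subseteq M_S^{i+1}$ for all $i\geq0$. Choose $y=\Delta x\neq0$ with $x\in S$, say of valuation $i$. From $(1+\Delta)^\ell x=x$ we get
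$$\ell y+\tbinom{\ell}{2}\Delta y+\dots+\Delta^{\ell-1}y=0.$$
So $\ell\in M_S$, that is, $\ell=p$. If $p$ is odd, all terms after the first lie in $M_S^{i+2}$, whence $p\in M_S^2$. Finally, a finite subgroup of $k^*$ is cyclic of order invertible in $k$.
\end{proof}

\begin{lemma}\label{sub}
{\rm(1)} If $H'\leq H$ and $T_H$ is hereditary, then so is $T_{H'}$.

{\rm(2)} If $T_P$ is hereditary, so is $T$. If $\bT_P$ is semisimple, so is $\bT$.

{\rm(3)} $T$ is hereditary if and only if $T_E$ is hereditary for every elementary abelian subgroup $E\leq P$.
\end{lemma}
\begin{proof}
Call a module a lattice if it is $S$-free of finite rank. The order $T_H$ is hereditary if and only if all its lattices are projective.

(1) A $T_{H'}$-lattice $V$ is a direct summand of $T_H\otimes_{T_{H'}}V$. This module is projective over $T_H$, hence over $T_{H'}$.

(2) Choose $x\in S$ whose residue has non-zero trace under $G/G_I$, and put $s:=\prod_{\sigma\in P}\sigma(x)\in S^P$. The element $\sum_{g\in G/P}g(s)$ of $R$ has residue $e_0{\rm Tr}(\bar x)^{|P|}\neq0$. After dividing $s$ by it, we may assume that it equals $1$. Note that $s$ is central in $T_P$. If a surjection of $T$-modules has a $T_P$-linear section $\psi$, then $\sum_{g\in G/P}U_gs\psi U_g^{-1}$ is a $T$-linear section. Both claims follow.

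(3) A module over a crossed product of a finite group is projective if and only if it is projective over the sub-crossed products of all elementary abelian subgroups. This is the extension of Chouinard's theorem proved in \cite{AlG}. Apply it to the $T_P$-lattices and use (1) and (2).
\end{proof}

For the rest of this section let $p>0$. The group $\tk^*$ is uniquely $p$-divisible, so $H^i(P,\tk^*)=0$ for $i>0$. Hence there is a unique function $c:P\to\tk^*$ with $\bar f(\sigma,\tau)=c(\sigma)c(\tau)c(\sigma\tau)^{-1}$. In other words,
$$\eps:T_P\to\tk,\qquad sU_\sigma\mapsto\bar s\,c(\sigma),$$
is the unique ring homomorphism extending $S\to k$. For $H\leq P$ let $J_H$ and $F_H$ be the kernel and the image of $\eps$ on $T_H$. Thus $F_H$ is a finite field extension of $k$, spanned by the $c(\sigma)$ with $\sigma\in H$.

\begin{lemma}\label{loc}
Let $H\leq P$ and $J=J_H$. Then $T_H$ is a local ring with radical $J$. It is hereditary if and only if the left $F_H$-space $J/J^2$ has dimension $1$. In that case $J^n=T_Ht^n$ for all $n$ and any $t\in J\setminus J^2$, and $\pi T_H=J^e$ with $e=|H|/[F_H:k]$.
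\end{lemma}
\begin{proof}
The function $c$ identifies $\tk\otimes_k\bT_H$ with the group algebra $\tk H$, and $J/\pi T_H$ lies in its augmentation ideal, which is nilpotent. Since $\pi T_H\subseteq\Jac(T_H)$, the first claim follows. Also $\bigcap_nJ^n=0$.

If $T_H$ is hereditary, then $J$ is projective and hence free. Comparing ranks over $S$ shows that it is free of rank one.

Conversely, let $\dim J/J^2=1$ and $t\in J\setminus J^2$. By Nakayama's lemma $J=T_Ht$, so $J^n=T_Ht^n$. As $\pi\in T_Ht$, the element $t$ is invertible in $L^f*H$. Every non-zero element of $T_H$ has the form $ut^n$ with $u$ a unit. So the non-zero left ideals are the free modules $J^n$, and $T_H$ is hereditary. In particular $\pi T_H=J^e$ for some $e$, and $|H|=\dim_k\bT_H=e[F_H:k]$.
\end{proof}

Let $N$ be the kernel of the homomorphism $P\to\tk^*/k^*$ induced by $c$. For $g\in G_I$, conjugation by $U_g$ preserves $\eps$, by the uniqueness of $\eps$. Since $U_gU_\sigma U_g^{-1}\in S^*U_{g\sigma g^{-1}}$, we get $c(g\sigma g^{-1})\in k^*c(\sigma)$ for $\sigma\in P$. So $N\lhd G_I$, and $P/N$ is central in $G_I/N$ with cyclic quotient. Therefore
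\begin{equation}\label{comm}
[G_I,G_I]\subseteq N.
\end{equation}
The first step of the next proof is familiar from the theory of uniserial twisted group algebras, see \cite{Ba}.

\begin{proof}[Proof of Theorem B]
If $p=0$, then $G_I$ is cyclic and $\bT$ is semisimple, so let $p>0$. By Lemma \ref{sub}, $T_N$ is hereditary. Now $\bT_N\simeq kN$, and the augmentation ideal of $kN$ modulo its square is $k\otimes_{\mathbb Z}N/[N,N]$. By Lemma \ref{loc} this space has dimension at most $1$. So the $p$-group $N$ is cyclic, and \eqref{comm} gives the first assertion.

Suppose that $\bT$ is not semisimple. Then $\bT_P$ is not a field, by Lemma \ref{sub}(2). With $J=J_P$, Lemma \ref{loc} gives $\pi=ut^e$, where $u$ is a unit, $t\in J$ and $e\geq2$. Write $G_I=P\rtimes C$ with $C$ cyclic of order $e_0$.

Let $g\in C$ centralize $N$. It also centralizes $P/N$ and has order prime to $p$, so it centralizes $P$. Conjugation by $U_g$ then multiplies each $U_\sigma$, $\sigma\in P$, by a unit of $S$, whose residue is $1$ because $\eps$ is preserved. So this conjugation is the identity on $\bT_P$. It therefore fixes $u$ and $t$ modulo $\pi T_P\subseteq J^2$, and hence it fixes $\pi=ut^e$ modulo $J^{e+1}=\pi J$. This means that $\theta(g)=1$, so $g=1$. Thus $C$ embeds in the automorphism group of the cyclic $p$-group $N$, and $e_0$ divides $p-1$.
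\end{proof}

\subsection{}
Let $E\leq P$ be elementary abelian with basis $\sigma_1,\dots,\sigma_r$, and put $u_i:=U_{\sigma_i}$ and $a_i:=u_i^p$. Applying $\eps$ to $u_iu_ju_i^{-1}u_j^{-1}\in S^*$ shows that $\bT_E$ is commutative. Hence
$$\bT_E\simeq k[X_1,\dots,X_r]/(X_1^p-\bar a_1,\dots,X_r^p-\bar a_r).$$
Number the basis so that $\bar a_1,\dots,\bar a_m$ is a maximal $p$-independent subfamily of the $\bar a_i$. Then $[F_E:k]=p^m$. For $j>m$ there are $b_{jI}\in S$ with $\bar a_j=\sum_I\bar b_{jI}^{\,p}\bar a^I$. Here $I$ runs over $\{0,\dots,p-1\}^m$, and we use multi-index notation. Put
\begin{equation}\label{tj}
t_j:=u_j-\sum_Ib_{jI}u^I\qquad(m<j\leq r).
\end{equation}
Sending $Y_j$ to the image of $t_j$, we obtain
\begin{equation}\label{trunc}
\bT_E\simeq F_E[Y_{m+1},\dots,Y_r]/(Y_{m+1}^p,\dots,Y_r^p).
\end{equation}

\begin{proposition}\label{elem}
The order $T_E$ is hereditary if $m=r$, and is not hereditary if $m\leq r-2$. Let $m=r-1$, and let $t\in T_E$ be any element whose image generates the radical of $\bT_E$. Then $t^p\in\pi T_E$, and $T_E$ is hereditary if and only if $\pi^{-1}t^p$ is a unit of $T_E$.
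\end{proposition}
\begin{proof}
We use Lemma \ref{loc} with $J=J_E$. If $m=r$, then $J=T_E\pi$. In general, \eqref{trunc} shows that $J/J^2$ has a quotient of dimension $r-m$.

Let $m=r-1$. Then $J=T_Et+T_E\pi$, $t\notin J^2$ and $t^p\in\pi T_E$. If $\pi^{-1}t^p$ is a unit, then $\pi\in J^2$, so $t$ spans $J/J^2$. Conversely, if $T_E$ is hereditary, then $e=p$ and $T_Et^p=\pi T_E$. Hence $t^p\notin\pi J$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
By Lemma \ref{sub}, it suffices to show that $T_E$ is hereditary if and only if (a) or (b) holds. Since $c(\sigma)^2=\bar a_\sigma$, we have
\begin{equation}\label{sq}
\eps\Big(\sum s_\sigma U_\sigma\Big)^2=\sum\bar s_\sigma^2\bar a_\sigma,
\end{equation}
and the $k^2$-span of the $\bar a_\sigma$ has dimension $[F_E:k]=2^m$. So (a) says that $m=r$, and the first part of (b) says that $m=r-1$.

Let $m=r-1$. By \eqref{sq}, the families in (b) correspond to the elements $t=\sum s_\sigma U_\sigma$ of $J_E\setminus\pi T_E$. Each of these generates the radical of $\bT_E\simeq F_E[Y]/(Y^2)$. The inner sum in \eqref{two} is the coefficient of $U_\rho$ in $t^2\in\pi T_E$. By \eqref{sq} again, condition \eqref{two} says that $\eps(\pi^{-1}t^2)\neq0$. Now apply Proposition \ref{elem}.
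\end{proof}

\subsection{}
In this subsection $p$ is odd and $P\neq1$. By Lemma \ref{ram}, $S/M_S^2$ has characteristic $p$, so by Cohen's theorem it is isomorphic to $k[\pi]/(\pi^2)$. The derivation $d:S\to\Omega$ kills $M_S^2$. We obtain an exact sequence
\begin{equation}\label{omega}
0\longrightarrow M_S/M_S^2\xrightarrow{\ d\ }\Omega\longrightarrow\Omega_{k/\mathbb Z}\longrightarrow0.
\end{equation}
Recall that elements of $k$ are $p$-independent if and only if their differentials are linearly independent in $\Omega_{k/\mathbb Z}$ \cite[Theorem 26.5]{M}.

\begin{lemma}\label{frob}
If $E\leq P$ is elementary abelian, then $x\mapsto x^p$ is a ring endomorphism of $\Lambda:=T_E/\pi^2T_E$.
\end{lemma}
\begin{proof}
The ring $\Lambda$ has characteristic $p$, and $\pi$ is central in it because $\theta(E)=1$. As $\Lambda/\pi\Lambda$ is commutative, $\pi\Lambda$ is a central ideal of square zero containing all commutators. Let $z=yx-xy$. Moving each $x$ to the left of each $y$ gives
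$$(x+y)^p=\sum_i\tbinom pix^iy^{p-i}+\tbinom p2z(x+y)^{p-2},\qquad
(xy)^p=x^py^p+\tbinom p2z(xy)^{p-1}.$$
Since $p$ is odd, it divides $\binom p2$.
\end{proof}

For $\sigma\in P$ with $\sigma^p=1$ put $\delta(\sigma):=a_\sigma^{-1}da_\sigma\in\Omega$. By Lemma \ref{frob}, $(sU_\sigma)^p\equiv s^pa_\sigma$ modulo $M_S^2$ for $s\in S^*$. So in computing $\delta(\sigma)$ we may replace $U_\sigma$ by any element of $S^*U_\sigma$. Using the elements $U_\sigma U_\tau$ and $U_gU_\sigma U_g^{-1}$, we find
\begin{equation}\label{delta}
\delta(\sigma\tau)=\delta(\sigma)+\delta(\tau),\qquad\delta(g\sigma g^{-1})=g(\delta(\sigma))
\end{equation}
for commuting $\sigma,\tau\in P$ with $\sigma^p=\tau^p=1$ and for $g\in G$. Thus, for each elementary abelian $E\leq P$, the map $\delta$ extends to a $k$-linear map
$$\delta_E:k\otimes_{\mathbb F_p}E\longrightarrow\Omega.$$

\begin{proposition}\label{inj}
$T_E$ is hereditary if and only if $\delta_E$ is injective.
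\end{proposition}
\begin{proof}
Injectivity means that $da_1,\dots,da_r$ are independent. Their images in $\Omega_{k/\mathbb Z}$ span a space with basis $d\bar a_1,\dots,d\bar a_m$. By \eqref{omega}, $\delta_E$ is injective if $m=r$ and is not injective if $m\leq r-2$. This agrees with Proposition \ref{elem}.

Let $m=r-1$ and put $b:=a_r-\sum_Ib_{rI}^pa^I\in M_S$. Then $db\equiv da_r$ modulo the span of $da_1,\dots,da_{r-1}$, and this span meets $d(M_S)$ trivially. So $\delta_E$ is injective if and only if $db\neq0$, that is, $b\notin M_S^2$. On the other hand, \eqref{tj} and Lemma \ref{frob} give $t_r^p\equiv b$ modulo $\pi^2T_E$. So $b\notin M_S^2$ if and only if $\pi^{-1}t_r^p$ is a unit, and Proposition \ref{elem} applies.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
If $P=1$, the condition is empty and $T$ is hereditary by Lemma \ref{sub}(2). Let $P\neq1$. The condition says that $\delta_Z$ is injective. It is necessary by Lemma \ref{sub}(1) and Proposition \ref{inj}. Assume now that it holds.

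First let $E$ be an elementary abelian \emph{normal} subgroup of $P$. The group $P$ acts $k$-linearly on $\Omega$, and by \eqref{delta} the kernel of $\delta_E$ is a $kP$-submodule of $k\otimes E$. If it were non-zero, it would contain a non-zero $P$-fixed vector. But $(k\otimes E)^P=k\otimes(E\cap Z)$, and on this space $\delta_E$ agrees with $\delta_Z$. Hence $\delta_E$ is injective and $T_E$ is hereditary.

Next we show that $N$ is cyclic. For odd $p$, a non-cyclic normal subgroup of a $p$-group $P$ contains a subgroup $E\lhd P$ of type $(p,p)$ \cite[III.7.5]{Hu}. For such an $E\leq N$ we would have $F_E=k$, so $m=0$ and $r=2$. By Proposition \ref{elem}, this contradicts the previous paragraph.

Finally let $E\leq P$ be any elementary abelian subgroup. Put $N_1:=\{\nu\in N:\nu^p=1\}$. This normal subgroup has order at most $p$, so it is central in $P$. Let $\sigma\in E$ and $g\in P$. By \eqref{comm}, $g\sigma g^{-1}=\nu\sigma$ with $\nu\in N$. Conjugation by $\sigma$ raises the elements of $N$ to some power $l\equiv1\pmod p$. Hence
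$$1=(\nu\sigma)^p=\nu^{1+l+\dots+l^{p-1}}.$$
As $p$ is odd, the exponent is congruent to $p$ modulo $p^2$, so $\nu\in N_1$. Thus $EN_1$ is an elementary abelian normal subgroup of $P$. So $T_{EN_1}$ is hereditary, and hence so is $T_E$. Lemma \ref{sub}(3) completes the proof.
\end{proof}

\section{The Number of Maximal Ideals of $T$}\label{count}

In this section $p$ is arbitrary ($\tk=k$ if $p=0$) and $T$ need not be hereditary. As in \cite{W63} and \cite{G}, we count orbits of idempotents in a twisted group algebra of a cyclic group. Passing to $\tk$ first removes the need for any hypothesis on $P$.

Put $\Gamma:=G/P$ and $C:=G_I/P$. Since $H^i(P,\tk^*)=0$ for $i>0$, inflation $H^2(\Gamma,\tk^*)\to H^2(G,\tk^*)$ is bijective. Let $\tf\in Z^2(\Gamma,\tk^*)$ be a normalized cocycle whose class inflates to that of $\bar f$. Every subgroup of the cyclic group $C$ is normal in $\Gamma$ and acts trivially on $\tk$.

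\begin{definition}\label{cond}
The \emph{conductor} $H_f$ is the largest subgroup $H\leq C$ such that $[\tf]$ is inflated from $H^2(\Gamma/H,\tk^*)$.
\end{definition}

Proposition \ref{div} will show that a largest such subgroup exists. Write $\tk^{\tf}*\Gamma=\oplus_{\gamma}\tk V_\gamma$ and $D:=\oplus_{\gamma\in C}\tk V_\gamma$. Then $D\simeq\tk[X]/(X^{e_0}-\alpha)$ for some $\alpha\in\tk^*$, so $D$ is a product of fields. The group $\Gamma$ acts on $D$ through conjugation by the $V_\gamma$. We regard $\theta$ as a faithful character of $C$, and let $\Theta$ be the $\tk$-automorphism $V_\gamma\mapsto\theta(\gamma)V_\gamma$ of $D$. By \eqref{equiv}, $\Theta$ commutes with the action of $\Gamma$.

\begin{proposition}\label{orb}
The maximal ideals of $T$ are in bijection with the $\Gamma$-orbits of primitive idempotents of $D$. Under this bijection, $x\mapsto\pi^{-1}x\pi$ corresponds to $\Theta$.
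\end{proposition}
\begin{proof}
Every maximal ideal of $T$ contains $\pi$, so we work in $\bT$. Put $A:=\bT_{G_I}$. The simple $k$-bimodules $kU_g$ and $kU_h$ are isomorphic if and only if $gG_I=hG_I$. So the $AU_g$ are the isotypic components of the $k$-bimodule $\bT$, and every ideal of $\bT$ is generated by its intersection with $A$. Hence the ideals of $\bT$ correspond to the $G$-stable ideals of $A$, and the maximal ones correspond to the $G$-orbits of maximal ideals of $A$. Conjugation by $\pi$ induces on $A$ the automorphism $U_\sigma\mapsto\theta(\sigma)U_\sigma$.

Contraction is a bijection from the maximal ideals of $\tk\otimes_kA$ to those of $A$. To see this, factor out $\Jac(A)$ and consider one simple component, with center $F$. The ideals of its scalar extension correspond to those of $\tk\otimes_kF$. This ring is local because $\tk/k$ is purely inseparable.

Finally, rescale the $U_g$ by elements of $\tk^*$ so that their cocycle becomes the inflation of $\tf$. This does not change the action of $G$ on $\tk\otimes_kA$. Now $U_\sigma\mapsto V_{\sigma P}$ defines a surjection $\tk\otimes_kA\to D$. Its kernel is generated by the augmentation ideal of $\tk P$, and is nilpotent since $P$ is normal. All these steps respect the action of $G$ and the twist by $\theta$.
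\end{proof}

Let $n$ be the number of these orbits. The eigenspaces of $\Theta$ are the lines $\tk V_\gamma$, $\gamma\in C$. In particular its fixed ring is the field $\tk$, so $\Theta$ is transitive on the primitive idempotents of $D$. It therefore permutes the $n$ orbits cyclically, and $n$ divides $e_0$.

\begin{proposition}\label{div}
Let $H\leq C$ have order $d$. Then $[\tf]$ is inflated from $\Gamma/H$ if and only if $d$ divides $n$.
\end{proposition}
\begin{proof}
We compare both conditions with the following two.
\begin{enumerate}
\item[(i)] There are $\Gamma$-invariant orthogonal idempotents $\iota_j\in D$, $j\in\mathbb Z/d$, with sum $1$ and $\Theta(\iota_j)=\iota_{j-1}$.
\item[(ii)] There are elements $W_h\in\tk^*V_h$, $h\in H$, with $W_hW_{h'}=W_{hh'}$ and $\gamma(W_h)=W_{\gamma h\gamma^{-1}}$ for all $\gamma\in\Gamma$.
\end{enumerate}
If (i) holds, all the $\iota_j$ are sums of equally many orbits, so $d\mid n$. Conversely, let $d\mid n$. Number the orbit sums $\eta_i$, $i\in\mathbb Z/n$, so that $\Theta(\eta_i)=\eta_{i-1}$. Then the elements $\iota_j:=\sum_{i\equiv j\ (d)}\eta_i$ satisfy (i).

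Given (i), put $W_h:=\sum_j\theta(h)^j\iota_j$. These units depend multiplicatively on $h$ and satisfy $\Theta(W_h)=\theta(h)W_h$, so $W_h\in\tk^*V_h$. Given (ii), put $\iota_j:=d^{-1}\sum_h\theta(h)^{-j}W_h$. These are orthogonal idempotents with sum $1$, and $\Theta(\iota_j)=\iota_{j-1}$. In both directions the required behavior under $\Gamma$ follows from \eqref{equiv}. So (i) and (ii) are equivalent.

The group $\bigcup_{\gamma\in\Gamma}\tk^*V_\gamma$ is the extension of $\Gamma$ by $\tk^*$ with class $[\tf]$. Condition (ii) says that it has a normal subgroup which maps isomorphically onto $H$. This holds exactly when the extension is pulled back from an extension of $\Gamma/H$ by $\tk^*$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{div}, $H_f$ exists and has order $n$. The first assertion now follows from Proposition \ref{orb} and the transitivity of $\Theta$. A hereditary order over a DVR lies in as many maximal orders as it has maximal ideals \cite[Theorem 1.7]{H63}, which gives the second. The third follows from the first, Theorem A and \cite[Theorem 2.3]{AG}.
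\end{proof}

\section{Examples}\label{ex}

\begin{example}
\emph{Every divisor $n$ of $p-1$ occurs.} Let $p$ be odd and $S:=\mathbb F_p[x,y,\pi]_{(\pi)}$. Let $G$ consist of the automorphisms
$$x\mapsto x,\qquad y\mapsto y+\beta\pi,\qquad\pi\mapsto\alpha\pi\qquad(\alpha\in\mathbb F_p^*,\ \beta\in\mathbb F_p).$$
Then $G=G_I$ is non-abelian, and $P$ is generated by the element $\sigma$ with $\alpha=\beta=1$. Let $\xi\in H^2(P,1+M_S)$ be the class given by $U_\sigma^p=1+\pi$, and let $f_0\in Z^2(G,1+M_S)$ represent its corestriction.

The restriction of $[f_0]$ to $P$ is the product of the conjugates of $\xi$ by the $p-1$ elements $g$ with $\beta=0$. For such $g$ we have $g\sigma g^{-1}=\sigma^\alpha$ and $g(1+\pi)=1+\alpha\pi$. So each conjugate has $\delta(\sigma^\alpha)=\alpha\,d\pi$, that is, $\delta(\sigma)=d\pi$. For $f_0$ we therefore get $\delta(\sigma)=-d\pi\neq0$.

Let $f$ be the product of $f_0$ and the inflation of the cyclic cocycle of $G/P$ with parameter $x^n$. By Theorem A, $T$ is hereditary. Since $\bar f$ is trivial on $P$, the algebra $\bT$ is not semisimple. Here
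$$D=\tk[X]/(X^{p-1}-x^n)\simeq\prod_{\zeta^n=1}\tk[X]/(X^{(p-1)/n}-\zeta x)$$
is a product of $n$ fields, and $\Gamma=C$ acts on it trivially. So $T$ lies in exactly $n$ maximal orders. For $n=1$ it is maximal, although $G_I$ is non-abelian and $[\bar f]$ is inflated from $G/P$. Thus both conclusions of Theorem \ref{Gin} fail.
\end{example}

\begin{example}
\emph{Every cyclic $p$-group occurs as $[G_I,G_I]$.} Let $p$ be any prime and $n\geq1$. Choose a power $q$ of $p$ with $q>p^{3n}$. Let $\zeta$ be a primitive $q$-th root of unity, $\mathcal O:=\mathbb Z_{(p)}[\zeta]$ and $\pi:=\zeta-1$. Then $p\in\pi^{p^{3n}}\mathcal O$. Put
$$\mathcal G:=\langle u,v,w\mid w\text{ central},\ w^{p^nq}=1,\ uvu^{-1}=wv\rangle.$$
The subgroup $A:=\langle u^q,v^q,w^{p^n}\rangle$ is abelian and normal. The quotient $G:=\mathcal G/A$ is a finite $p$-group whose commutator subgroup is cyclic of order $p^n$. Identify $u^q,v^q,w^{p^n}$ with $x,y,\zeta\in\mathcal O[x,y]$. The action of $G$ on $A$ gives an $\mathcal O$-linear action on $\mathcal O[x,y]$, which multiplies $x$ and $y$ by powers of $\zeta$.

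To make the action faithful we add variables. Let $G_0:=G/\langle u^{p^n},v^{p^n}\rangle$, a group of order $p^{3n}$, and let $I$ be the augmentation ideal of $\mathcal OG_0$. Since $I^{p^{3n}}\subseteq p\,\mathcal OG_0$, the module $V_0:=\sum_{i\geq0}\pi^{-i}I^i$ is finitely generated. The group $G_0$ acts faithfully on $V_0$ and trivially on $V_0/\pi V_0$. Let $V$ be the direct sum of $V_0$ and the two rank one modules on which $(u,v)$ acts as $(\zeta,1)$ and as $(1,\zeta)$. Let $S$ be the localization at $(\pi)$ of $\mathcal O[x,y]\otimes_{\mathcal O}{\rm Sym}(V)$. Then $G$ acts faithfully on $S$ and $G=G_I=P$.

Let $f$ be a cocycle of the extension $\mathcal G$, with values in $A\subseteq S^*$, so that $\mathcal G\subseteq T^*$. In $\bT$ the element $w-1$ is central, nilpotent and non-zero, and $\bT/(w-1)$ is the field $k(x^{1/q},y^{1/q})$. Hence $J_P=T(w-1)+T\pi$. Moreover $\pi=w^{p^n}-1\equiv(w-1)^{p^n}$ modulo $pT$, so $\pi\in J_P^2$. By Lemma \ref{loc}, $T$ is hereditary and local, hence maximal.
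\end{example}

\begin{example}
\emph{For $p=2$ the center does not detect heredity.} Let $S$ be the localization of $\mathbb Z[i][y]$ at $(1+i)$. Define $\rho(i)=i$, $\rho(y)=iy$, $\sigma(i)=-i$ and $\sigma(y)=y$. Then $G=P=\langle\rho,\sigma\rangle$ is dihedral of order $8$, and $Z=\langle\rho^2\rangle$. The dihedral group of order $32$ is an extension of $G$ by $\langle i\rangle$. It yields a crossed product with $U_\rho^4=i$ and $U_\sigma^2=1$. We have
$$(U_\rho^2-1)^2=(1+i)\big(1-(1-i)U_\rho^2\big),\qquad(U_\sigma-1)^2=-2(U_\sigma-1).$$
By Proposition \ref{elem}, $T_Z$ is hereditary and $T_{\langle\sigma\rangle}$ is not. So $T$ is not hereditary.
\end{example}

\section{A Reduction for Weak Crossed Products}\label{red}

Now let $S$ be a Dedekind domain with quotient field $L$, on which $G$ acts faithfully, and assume that $R=S^G$ is a DVR. Let $f\in Z^2(G,L^*)$ be normalized with values in $S$, not necessarily invertible, and put $T:=\oplus_gSU_g$. For a maximal ideal $M$ of $S$ let
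$$G(M):=\{g\in G: gM=M,\ f(g,g^{-1})\notin M\},\qquad T(M):=\oplus_{g\in G(M)}S_MU_g.$$
Write $M\sim g^{-1}M$ whenever $g\in G$ and $f(g,g^{-1})\notin M$. We shall see that $\sim$ is an equivalence relation, that $G(M)$ is a group, and that $f$ takes values in $S_M^*$ on it. So the previous sections apply to $T(M)$. Let $H_f(M)$ be its conductor and $\bT(M):=T(M)/MT(M)$. Call $f$ \emph{square-free} if none of its values lies in the square of a maximal ideal of $S$.

\begin{theorem}\label{weak}
{\rm(1)} $T$ has $\sum_M|H_f(M)|$ maximal ideals, where $M$ runs over representatives of the classes of $\sim$.

{\rm(2)} If all values of $f$ are units, then $T$ is hereditary if and only if $T(M)$ is hereditary for one (equivalently, every) $M$.

{\rm(3)} If some value of $f$ is not a unit, then $T$ is hereditary if and only if $f$ is square-free and $\bT(M)$ is semisimple for every $M$.

{\rm(4)} $T$ is maximal if and only if it is hereditary, $\sim$ has a single class, and $H_f(M)=1$.
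\end{theorem}
\begin{proof}
Heredity and the number of maximal ideals are unchanged by completion over $R$ (see \cite[(40.5)]{Re}). Let $e_M$ be the primitive idempotent of $\hS$ belonging to $M$. Call $e_MU_g=U_ge_{g^{-1}M}$ \emph{invertible} if $U_g^{-1}e_M\in\hT$. Since $U_g^{-1}=U_{g^{-1}}f(g,g^{-1})^{-1}$, this means that $f(g,g^{-1})\notin M$. In that case $e_{g^{-1}M}U_{g^{-1}}$ is invertible too. If $e_MU_g$ and $e_{g^{-1}M}U_h$ are invertible, then
$$U_h^{-1}U_g^{-1}e_M=U_{(gh)^{-1}}f(gh,(gh)^{-1})^{-1}f(g,h)^{-1}e_M\in\hT.$$
So $f(g,h)\notin M$ and $e_MU_{gh}$ is invertible. This proves the claims made before the theorem. It also shows that the invertible elements span over $\hS$ a subring $T_0$ of $\hT$. They provide matrix units within each class, so
\begin{equation}\label{T0}
T_0\simeq\prod_M{\rm Mat}_{n_M}\big(\widehat{T(M)}\big),
\end{equation}
where $M$ runs over class representatives and $n_M$ is the size of the class. If all values of $f$ are units, there is one class and $T_0=\hT$. This gives (2).

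Let $I:=\oplus_gI_gU_g$, where $I_g$ is the intersection of those $M$ which do not contain $f(g,g^{-1})$. We use two results from \cite[Proposition 2.4 and Theorem 2.8]{K}, which hold for arbitrary ramification. First, $I$ is an ideal contained in $\Jac(T)$; this goes back to Haile \cite{Ha}. Second, the left order of $I$ equals $T$ if and only if $f$ is square-free. From the definition of $I$ and \eqref{T0},
\begin{equation}\label{TI}
\hT=T_0+\widehat I,\qquad T/I\simeq\prod_M{\rm Mat}_{n_M}\big(\bT(M)\big).
\end{equation}
Together with Theorem C this gives (1), and hence (4).

It remains to prove (3). By \eqref{TI}, all the $\bT(M)$ are semisimple if and only if $I=\Jac(T)$. An order is hereditary if and only if it is the left order of its radical \cite[(39.11), (39.14)]{Re}. So when $I=\Jac(T)$, the order $T$ is hereditary if and only if $f$ is square-free. Thus it suffices to show the following: if $T$ is hereditary and some factor $B$ of $T/I$ in \eqref{TI} is not semisimple, then all values of $f$ are units.

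Put $J:=\Jac(\hT)$ and let $\mathfrak b$ be the kernel of $\hT\to B$. For a simple $\hT$-module $V$ let $Q_V$ be its projective cover. By the structure theory of hereditary orders \cite[\S39]{Re}, the non-zero submodules of $Q_V$ are the $J^iQ_V$. Moreover $V^+:=JQ_V/J^2Q_V$ is simple, and $V\mapsto V^+$ permutes the simple modules in a single cycle.

If $V$ is a simple $B$-module, its projective cover over $B$ is $Q_V/\mathfrak bQ_V$. At least one of these covers is not simple, because $B$ is not semisimple. By Theorem C, an automorphism of $B$ permutes the simple $B$-modules transitively, so none of the covers is simple. Hence $\mathfrak bQ_V\subseteq J^2Q_V$ for every simple $B$-module $V$, and $V^+$ is again a $B$-module. It follows that every simple $\hT$-module is a $B$-module, and that $\widehat I\subseteq\mathfrak b\subseteq J^2$.

By \eqref{TI} we now have $\hT=T_0+J^2$. Then $J=(J\cap T_0)+J^2$, so $J^i\subseteq T_0+J^{i+1}$, and $\hT=T_0+J^i$ for all $i$. Nakayama's lemma over $\widehat R$ gives $\hT=T_0$. So every $e_MU_g$ is invertible, and all values of $f$ are units.
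\end{proof}

In particular, the cocycle of a hereditary weak crossed product over a DVR is always square-free. Kauta proved this for tame extensions \cite[Corollary 3.5]{K}. He also asked for a semihereditary weak crossed product one of whose local graphs is not a chain \cite[Remark 2.11]{K}. The local graphs of a square-free cocycle are chains \cite[Proposition 2.10]{K}, so there is no such order over a DVR.

\end{document}
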